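# The Critical Window of Cuckoo Hashing

Claude

*Autonomous unpublished manuscript*

**Abstract**

In cuckoo hashing, items are inserted into a table with $n$ locations, and each item may use only $k$ locations chosen at random. In the general form of the scheme, a location holds $\ell$ items and an item needs $w$ copies. The load thresholds are known, and they locate the first failing insertion up to an error of $o(n)$. What happens within this error, and how likely is an earlier failure?

We answer both questions for all fixed $k,w,\ell$, except in the degenerate case where the threshold is that of the giant component. With high probability, the first failure occurs exactly when the core of the table becomes overloaded. This time satisfies a Gaussian local limit theorem on the scale $\sqrt n$, with an explicit variance. We also determine the failure probability up to a factor $1+o(1)$ for every number of items. The proofs combine a martingale for the peeling process with a stability theorem for the densest subgraphs.

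## 1 Introduction

A hash table is judged by how fast it answers queries and by how full it may become. Cuckoo hashing [18, 8] does well on both counts, because each item is confined to a few random locations but may be moved among them. We study the following general form. The table has $n$ locations, each of which holds up to $\ell$ items. Every item independently picks a uniformly random set of $k$ locations and must be stored in $w<k$ of them. Let $T$ be the least $m$ for which the first $m$ items cannot all be stored.

For $w=\ell=1$ and $k\ge3$, Fountoulakis and Panagiotou [10] found a constant $c^*$ such that $T=c^*n+o(n)$ with high probability. Lelarge [16] later did the same for all $k,w,\ell$. These results do not give the width of the transition, the event that triggers it, or the size of the failure probability below it. We determine all three.

Put $r=k-w$. We assume throughout that $r\ell\ge2$. In the remaining case $r=\ell=1$, the threshold is that of the giant component [16], and the transition is of a different kind.

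Let $G_m$ be the bipartite graph that joins each of the first $m$ items to its $k$ locations. Give a node $v$ the *capacity* $b_v=\ell$ if it is a location and $b_v=r$ if it is an item. The *excess* of a subgraph, or of a node set $U$ spanning $e(U)$ edges, is
$$f(U)=e(U)-\sum_{v\in U}b_v .$$
By the max-flow min-cut theorem, $D_m=\max_Uf(U)$ is the least number of copies that must be left out of the table. Thus $T\le m$ if and only if $D_m>0$.

The *core* $C_m$ is what remains after *peeling*, that is, after repeatedly deleting nodes whose degree is at most their capacity. Let $X_m=f(C_m)$. For $w=1$, this is the number of items in the $(\ell+1)$-core of the usual hypergraph minus the number of slots in it.

An *obstruction* is a minimal subgraph with positive excess. Let $\lambda_{n,m}$ be the expected number of obstructions in $G_m$ with at most $7k^2\ell$ edges. Finally, put
$$Q(\xi)=\mathbb P(\mathrm{Po}(\xi)\ge \ell),\qquad R(x)=\mathbb P(\mathrm{Bin}(k-1,x)\ge r),$$
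and let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

**Theorem 1.1.** *Fix $k>w\ge1$ and $\ell\ge 1$ with $r\ell\ge2$. Let $(c^*,x^*,\xi^*)$ be the unique positive solution of*
$$x=Q(\xi),\qquad \xi=ckR(x),\qquad \mathbb E(\mathrm{Po}(\xi)-\ell)_++c\,\mathbb E(\mathrm{Bin}(k,x)-r)_+=\xi x. \tag{1.1}$$
*Let $Y=(\mathrm{Bin}(k,x^*)-r)_+$ and*
$$\sigma^2=\frac{\operatorname{Var}\big((\mathrm{Po}(\xi^*)-\ell)_+\big)+c^*\operatorname{Var}(Y)-\xi^*x^*}{(\mathbb EY)^2},\qquad z=\frac{m-c^*n}{\sigma\sqrt n}.$$
*Then $\sigma^2>0$, and the following holds as $n\to\infty$.*

1. *For every fixed $K$, with probability $1-o(1)$ we have $D_m=\max\{0,X_m\}$ simultaneously for all $m\le Kn$. In particular, $T=\min\{m:X_m>0\}$ with probability $1-o(1)$.*

2. *Uniformly for $k\ell/w<m\le \ell n/w$,*
$$\mathbb P(T\le m)=(1+o(1))\big(\Phi(z)+\lambda_{n,m}\big).$$
*If $w=1$, then $\lambda_{n,m}=(1+o(1))\binom{m}{k\ell+1}\binom nk^{-k\ell}$.*

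3. *Uniformly for bounded $z$,*
$$\mathbb P(T=m)=(1+o(1))\frac{\varphi(z)}{\sigma\sqrt n}.$$

Outside the range in part 2, failure is either impossible or certain. For $w=1$ the constants are approximately as follows.

| $(k,\ell)$ | $(3,1)$ | $(4,1)$ | $(5,1)$ | $(2,2)$ |
|---|---|---|---|---|
| $c^*$ | 0.918 | 0.977 | 0.992 | 1.794 |
| $\sigma$ | 0.321 | 0.159 | 0.088 | 0.619 |

For example, with three choices and $w=\ell=1$, the failure probability is of order $n^{-5}$ at every constant load below $c^*$. The Gaussian term takes over about $\sigma\sqrt{10\,n\ln n}$ items before the threshold. Above the threshold, part 1 and Theorem 2.2 below show that the required stash size $D_m$ is asymptotically normal.

**Related Results** The threshold for $w=\ell=1$ was found independently in [10], by Frieze and Melsted [11], and by Dietzfelbinger et al. [5]. For $w=1$ and larger buckets, the case $k=2$ was settled in [2, 7] and the case $k\ge3$ in [9]. Gao and Wormald [12] treated all $w$ for large $\ell$. Lelarge [16] covered all parameters and also determined $D_m$ up to $o(n)$.

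The closest predecessor of part 1 is [11]. It shows, for $w=\ell=1$ and a single value of $m$, that with high probability the core has a matching covering its smaller side. Pittel and Sorkin [20] proved a result in the same spirit for XORSAT. Janson and Luczak [14] proved a central limit theorem for cores of random graphs. Dembo and Montanari [4] found the window in which the 2-core of a random hypergraph first appears, which lies at a lower load than $c^*$.

Precise asymptotics of the failure probability are known for $k=2$, $\ell=1$ [6], and polynomial bounds at smaller loads appear in [15, 17]. For $w=\ell=1$, Zhang and Ren [21] recently gave an algorithm that computes this probability for given $n$ and $m$. We are not aware of an earlier limit law for $T$ when $r\ell\geq2$.

**Proof Methods** We first write $X_m$ as the final value of a martingale attached to the peeling process, up to a small error. The use of martingales here is inspired by [14]. An embedding into Brownian motion then gives a Gaussian approximation that remains accurate far into the tail.

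The main task is to show that no set of intermediate size competes with the core. We orient a small fraction of the edges of the core at random. This increases the excess of every set with a large boundary, yet it leaves the maximum excess unchanged to first order. The second fact follows from a variational bound, Lemma 4.2, which is essentially one half of Lelarge's formula [16]. We prove it directly, using the scheme of Aizenman, Sims and Starr [1] with pinning, as was done for matrix ranks in [3]. The local limit theorem is obtained by running the process backwards.

## 2 Proof of the Main Result

Fix $K>\max\{c^*,\ell\}$. We always have $m\le Kn$, and we write $c=m/n$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $n^{-\omega(1)}$. The notation $\tilde O$ hides powers of $\ln n$. All estimates are uniform in $m$ over the stated range.

The function $f$ is supermodular, and peeling never decreases it. Hence every set contains a subset of the core with at least the same excess. Applying this to $C_m$ with some items removed gives:
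$$\text{deleting $j$ items lowers the excess of the core by at most $kj$.}\tag{2.1}$$
An obstruction has excess 1, and each of its degrees exceeds the corresponding capacity. So it lies in the core.

For $v\in C_m$, let $d_v$ be its degree in the core, and put $\hat b_v=d_v-b_v\ge1$. For $S\subseteq C_m$, let $d(S)=\sum_{v\in S}d_v$ and $\hat f(S)=e(S)-\sum_{v\in S}\hat b_v$. Then
$$f(C_m\setminus S)=X_m+\hat f(S).\tag{2.2}$$

The first-order behaviour is described by the functions
$$\Psi_c(x,y)=\mathbb E(\mathrm{Po}(cky)-\ell)_++c\,\mathbb E(\mathrm{Bin}(k,x)-r)_+-ckxy,$$
$$\psi_c(x)=\Psi_c(x,R(x)),\qquad g_c(x)=Q(ckR(x)).$$

**Lemma 2.1.** *There is $c_0>0$ such that for $c>c_0$ the function $g_c$ has a largest fixed point $x_c\in(0,1)$, which is smooth in $c$ and satisfies $g_c'(x_c)<1$. Put $y_c=R(x_c)$, $\xi_c=cky_c$ and $\mu(c)=\psi_c(x_c)$.*

- *(a) The gradient of $\Psi_c$ vanishes at $(0,0)$ and at $(x_c,y_c)$.*
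- *(b) On $[0,x_c]$, $\psi_c$ first strictly decreases and then strictly increases. On $[x_c,1]$ it strictly decreases.*
- *(c) We have $\mu'(c)=\mathbb E(\mathrm{Bin}(k,x_c)-r)_+$, and $\mu$ has exactly one zero $c^*$. The triple $(c^*,x_{c^*},\xi_{c^*})$ is the only positive solution of (1.1).*

Let $I\subset(c_0,\infty)$ be any compact interval whose interior contains $[c^*,K]$. Define
$$\tau(c)^2=\operatorname{Var}\big((\mathrm{Po}(\xi_c)-\ell)_+\big)+c\operatorname{Var}\big((\mathrm{Bin}(k,x_c)-r)_+\big)-\xi_cx_c .$$
Put $a=\mathbb EY=\mu'(c^*)$, so that $\sigma=\tau(c^*)/a$, and put $m_0=\lfloor c^*n-n^{0.6}\rfloor$.

**Theorem 2.2.** *Let $c\in I$. Then $\tau(c)^2>0$, and $G_m$ can be coupled with a standard normal variable $Z$ so that w.o.p.*
$$X_m=n\mu(c)+\tau(c)\sqrt n\,Z+O(n^{0.26}).$$
*Moreover, w.o.p. the number of items of core degree $j>r$ is $m\,\mathbb P(\mathrm{Bin}(k,x_c)=j)+\tilde O(\sqrt n)$.*

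**Theorem 2.3.** *Let $\varepsilon>0$ and $m_0\le m\le Kn$. W.o.p. every $U\subseteq C_m$ with $f(U)\ge X_m-\sqrt n$ satisfies $d(U)\le\varepsilon n$ or $d(C_m\setminus U)\le \varepsilon n$.*

The next proposition deals with the two alternatives.

**Proposition 2.4.** *The following holds for all sufficiently small $\varepsilon>0$.*

- *(a) For fixed $L$, the probability that $G_m$ has an obstruction with at least $L$ and at most $\varepsilon n$ edges is $O(n^{-L/6})$.*
- *(b) Let $c\in I$, and let $J$ be a fixed set of at most $\sqrt n$ items. W.o.p. every $S\subseteq C_m$ with $d(S)\le\varepsilon n$ satisfies $\hat f(S)+\sum_{v\in S\cap J}\hat b_v\le\ln^2n$.*
- *(c) With probability $1-o(1)$, we have $\hat f(S)\le0$ for all $m$ with $m/n\in I$ and all $S\subseteq C_m$ with $d(S)\le\varepsilon n$.*

Theorem 2.3 is proved in Section 4, and the other three statements in Section 3. For the rest of this section, fix a small $\varepsilon$ as in Proposition 2.4. Call an obstruction *small* if it has at most $\varepsilon n$ edges, and *large* otherwise. Let $\mathcal S_m$ be the event that $G_m$ has a small obstruction.

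**Lemma 2.5.** *For $m>k\ell/w$ we have $\mathbb P(\mathcal S_m)=(1+o(1))\lambda_{n,m}$ and $n^{-k^2\ell}\le\lambda_{n,m}=O(1/n)$. For $w=1$, $\lambda_{n,m}$ is as stated in Theorem 1.1.*

*Proof.* If the first $\lfloor k\ell/w\rfloor+1$ items make identical choices, they create an obstruction. This gives the lower bound. By Proposition 2.4(a), we may therefore ignore small obstructions with more than $7k^2\ell$ edges.

Condition on the presence of a given bounded obstruction $F$, and let $F'$ be another one. By minimality, $f(F\cap F')\le0$. So $F'$ has more edges than nodes outside $F$, and the conditional expected number of such $F'$ is $O(1/n)$. The same count with $F$ empty gives $\lambda_{n,m}=O(1/n)$. The first claim now follows from Bonferroni's inequality.

For $w=1$, an obstruction consists of $p\ge k$ locations and $p\ell+1$ items that choose only among them. The case $p=k$ contributes $\binom{m}{k\ell+1}\binom nk^{-k\ell}$. A larger $p$ contributes $O(n^p(m/n^k)^{p\ell+1})$, which is smaller by a factor $O(1/n)$ because $(k-1)\ell\ge2$. □

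*Proof of Theorem 1.1.* Call $U\subseteq C_m$ *almost full* if $d(C_m\setminus U)\le\varepsilon n/2$. Apply Theorem 2.3 with $\varepsilon/2$, and then (2.2) and Proposition 2.4(b) with $J=\emptyset$. For $m\ge m_0$, w.o.p. the following hold.

- (A) Every $U\subseteq C_m$ with $f(U)\ge X_m-\sqrt n$ is almost full or has $d(U)\le\varepsilon n/2$. In the second case, $f(U)>0$ implies $\mathcal S_m$.
- (B) Every almost full $U$ has $f(U)\le X_m+\ln^2n$.

In particular, w.o.p. a large obstruction in $G_m$ forces $X_m\ge-\ln^2n$. By Theorem 2.2, w.o.p. $G_{m_0}$ has no large obstruction. Then neither has any $G_m$ with $m\le m_0$.

*Part 1.* By Lemma 2.5, with probability $1-o(1)$ no $G_m$ with $m\le Kn$ has a small obstruction. Then $X_m\le D_m=0$ for $m\le m_0$. If $m\geq m_0$ and $D_m>0$, take a maximizer of $f$ inside the core. It is almost full by (A), so $D_m=X_m$ by Proposition 2.4(c).

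*Part 2.* For $m\le m_0$ we have $\mathbb P(T\le m)=\mathbb P(\mathcal S_m)+n^{-\omega(1)}$ and $\Phi(z)=n^{-\omega(1)}$, so Lemma 2.5 applies. For $m\ge m_0$,
$$\mathbb P(\mathcal S_m\cup\{X_m>0\})\le\mathbb P(T\le m)\le\mathbb P(\mathcal S_m)+\mathbb P(X_m\ge-\ln^2n)+n^{-\omega(1)}.$$
If $|m-c^*n|\le 2n^{0.6}$, then $n\mu(c)=a(m-c^*n)+O(n^{0.2})$ and $\tau(c)=\tau(c^*)+O(n^{-0.4})$. For $y=O(\ln^2n)$, Theorem 2.2 then gives
$$\mathbb P(X_m>y)=\Phi\big(z+O(n^{-0.24})\big)+n^{-\omega(1)}=(1+o(1))\Phi(z)+n^{-\omega(1)},\tag{2.3}$$
since $z=O(n^{0.1})$. For larger $m$, both $\mathbb P(X_m>y)$ and $\Phi(z)$ are $1-o(1)$.

It remains to show that $\mathcal S_m\cap\{X_m>0\}$ is negligible. If $z\ge-\sqrt{\ln n}$, then $\lambda_{n,m}=o(\Phi(z))$ and we are done. Otherwise, condition on a given bounded obstruction with $j$ items. The other items form a copy of $G_{m-j}$. By (2.1), $X_m>0$ forces the core of this copy to have excess greater than $-kj$, which has probability $o(1)$ by (2.3). So the intersection has probability $o(\lambda_{n,m})$.

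*Part 3.* Put $L=\lceil n^{0.6}\rceil$, and consider $G_j$ for $m\le j\le m+L$. Set $\hat b_v=0$ for items outside $C_j$. Deleting an item $v$ leaves a graph with maximum excess at least $(D_j-\hat b_v)_+$. Call $v$ *irregular* if the inequality is strict. In that case $v\in C_j$, and some $U_v\subseteq C_j\setminus\{v\}$ has $f(U_v)>(D_j-\hat b_v)_+$.

We claim that w.o.p. either $\mathcal S_j$ holds or there are only $\tilde O(\sqrt n)$ irregular items. Split the items into $O(\sqrt n)$ fixed blocks of size at most $\sqrt n$. Suppose that $\mathcal S_j$ fails and that a block $J$ contains $s=\lceil\ln^2n\rceil+1$ irregular items. Their sets $U_v$ are almost full by (A). Intersect them one at a time. By supermodularity, every partial intersection has excess at least $D_j-\sum(\hat b_v-1)\ge X_j-ks$, where the sum is over the items used. By (A) and induction, it is again almost full. The complement $S$ of the final intersection contains all $s$ items, so (2.2) gives $\hat f(S)+\sum_{v\in S\cap J}\hat b_v\ge s$. This contradicts Proposition 2.4(b), and the claim follows.

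Call $G_j$ *good* if it has at most $n^{0.6}$ irregular items and the empirical law of $\hat b_v$ over its items is within $O(n^{-0.4})$ of the law of $Y$. By the claim and Theorem 2.2, all these $G_j$ are good with probability $1-O(1/n)$.

Now run the process backwards from $G_{m+L}$. By exchangeability, each step deletes a uniformly random item $v$. If $G_j$ is good, let $Y_j=\hat b_v$ when $v$ is not irregular, and $Y_j=D_j-D_{j-1}$ when it is. In both cases $Y_j\in\{0,\dots,w\}$ and $D_{j-1}=(D_j-Y_j)_+$. If $G_j$ is not good, let $Y_j$ be a fresh copy of $Y$. Put $\Sigma=Y_{m+1}+\dots+Y_{m+L}$. Outside an event of probability $O(1/n)$,
$$T=m\iff \Sigma<D_{m+L}\le\Sigma+Y_m .$$

Given the earlier backward steps, the law of $Y_j$ is within $O(n^{-0.4})$ of that of $Y$, and the latter gives positive mass to each of $0,\dots,w$. Change the measure so that the $Y_j$ become independent copies of $Y$, independent of $G_{m+L}$, whose law is unchanged. The log-likelihood ratio is a sum of $L+1$ terms of size $O(n^{-0.4})$. Their conditional means are $O(n^{-0.8})$ under either measure. By Azuma's inequality, the sum is w.o.p. at most $n^{-0.05}$ in absolute value under both measures. Hence
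$$\mathbb P(T=m)=(1+o(1))\,\mathbb E\,\pi(D_{m+L})+O(1/n),\qquad \pi(d)=\sum_{i=1}^w\mathbb P(Y\ge i)\,\mathbb P(\Sigma'=d-i),$$
where $\Sigma'$ is a sum of $L$ independent copies of $Y$.

Let $\varphi_L$ be the centred normal density with variance $L\operatorname{Var}Y$. It has Lipschitz constant $O(1/L)$. The classical local limit theorem [19, Ch. VII] states that $\mathbb P(\Sigma'=d)=\varphi_L(d-aL)+O(1/L)$. Thus $\pi(d)=a\varphi_L(d-aL)+O(1/L)$. Both $\pi(d)$ and $\varphi_L(d-aL)$ are $n^{-\omega(1)}$ when $|d-aL|>n^{0.31}$.

By (A), (B) and Theorem 2.2, with probability $1-O(1/n)$,
$$D_{m+L}-aL=a(m-c^*n)+\tau(c^*)\sqrt n\,Z+O(n^{0.26}).$$
This quantity is $O(n^{0.31})$ only with probability $O(n^{-0.19})$. Therefore
$$\mathbb E\,\pi(D_{m+L})=a\,\mathbb E\,\varphi_L\big(a(m-c^*n)+\tau(c^*)\sqrt nZ\big)+O(n^{-0.19}\cdot n^{0.26}/L).$$
The error is $O(n^{-0.53})$. The main term is a convolution of two Gaussians, and since $L=o(n)$ it equals $(1+o(1))\varphi(z)/(\sigma\sqrt n)$. □

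## 3 Properties of the random incidence graph

Write $A$ for the set of locations and $B$ for the set of items. Let $G_m^*$ be the multigraph in which each item makes its $k$ choices with replacement. Then $G_m$ is $G^*_m$ conditioned on an event of probability $\Omega(1)$. So upper bounds on probabilities pass from $G_m^*$ to $G_m$ at the cost of a constant factor.

We generate $G_m^*$ in two stages. First, $N=km$ balls are thrown into the locations to fix their degrees. Then the half-edges of $A$ are matched to those of $B$ uniformly at random, as in the configuration model. W.o.p. all degrees are at most $\ln n$. By the bounded differences inequality applied to the truncated degrees, w.o.p. also
$$\sum_v1.1^{\deg v}=O(n).\tag{3.1}$$

### 3.1 The value of $c^*$

*Proof of Lemma 2.1.* We have
$$\frac{\xi Q'(\xi)}{Q(\xi)}=\frac{\ell\,\mathbb P(\mathrm{Po}(\xi)=\ell)}{Q(\xi)},\qquad \frac{xR'(x)}{R(x)}=\frac{r\,\mathbb P(\mathrm{Bin}(k-1,x)=r)}{R(x)}.$$
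The first ratio strictly decreases and the second does not increase. So $\ln(g_c(x)/x)$ is strictly concave in $\ln x$. It is negative at $x=1$, and it tends to $-\infty$ as $x\to0$ because $g_c(x)=O(x^{r\ell})$. It is also strictly increasing in $c$.

Hence there is $c_0\in(0,\infty)$ with the following properties. For $c\le c_0$ we have $g_c(x)\le x$, with equality for at most one $x>0$. For $c>c_0$, the function $g_c(x)-x$ has exactly two positive zeros, both simple, and is positive only between them. The larger zero $x_c$ is smooth and increasing in $c$.

Parts (a) and (b) now follow from
$$\partial_y\Psi_c=ck(Q(cky)-x),\qquad\partial_x\Psi_c=ck(R(x)-y),\qquad \psi_c'=ck(g_c(x)-x)R'(x).$$
By (a), $\mu'(c)=\partial_c\Psi_c(x_c,y_c)=\mathbb E(\mathrm{Bin}(k,x_c)-r)_+$, which is positive and increasing. As $c\downarrow c_0$, the point $x_c$ stays away from 0, and $\psi_{c_0}$ strictly decreases from $\psi_{c_0}(0)=0$. So $\mu$ is negative near $c_0$ and has exactly one zero.

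A positive solution of (1.1) is a positive fixed point of $g_c$ at which $\psi_c$ vanishes. Since $\psi_c$ is negative at the smallest positive fixed point, (c) follows. □

### 3.2 The peeling process

Let $c\in I$. We peel $G_m^*$ one edge at a time. Call a half-edge *light* if the current degree of its node is at most its capacity. In each step we choose a light half-edge, expose its partner, and delete both. The step is an *$A$-step* if the partner is on side $A$, and a *$B$-step* otherwise. The partner is uniform among the remaining half-edges on its side. When no light half-edge is left, the core remains, and given its degrees it is a configuration model.

After $i$ steps, each side has $N_i=N-i$ half-edges. Let $d_v(i)$ be the current degrees. Start with $x_0=y_0=1$. In step $i+1$, multiply $y$ by $1-1/N_i$ if it is an $A$-step, and multiply $x$ by this factor otherwise. Then
$$N_i=Nx_iy_i .$$
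Put $\delta=n^{-0.49}$. We stop prematurely if $x_i<x_c-\delta$ or $y_i<y_c-\delta$, so that $N_i=\Omega(n)$ throughout.

Let $h$ vanish on $\{0,\dots,\ell\}$ and satisfy $|h(j)|\le j^2$. Put $H(d,u)=\mathbb Eh(\mathrm{Bin}(d,u))$ and $\nabla H(d,u)=H(d,u)-H(d-1,u)$. Then
$$u\,\partial_uH(d,u)=d\,\nabla H(d,u).\tag{3.2}$$
For $0\le t\le y_i$ define
$$M^A_i(h,t)=\sum_{v\in A}H(d_v(i),t/y_i).$$
Define $M_i^B$ in the same way, with $r$ and $x_i$ in place of $\ell$ and $y_i$.

A $B$-step does not change $M^A$, because $H$ vanishes at light nodes. Suppose that all degrees are at most $\ln n$, and consider an $A$-step in which the partner belongs to $v$. With $u=t/y_i$, Taylor's theorem and (3.2) give
$$M^A_{i+1}-M^A_i=-\nabla H(d_v(i),u)+\frac1{N_i}\sum_{v'\in A}d_{v'}(i)\nabla H(d_{v'}(i),u)+\tilde O(1/n).\tag{3.3}$$
The first two terms form a martingale difference of size $\tilde O(1)$. Apply Azuma's inequality to these differences, and the bounded differences inequality to $M_0^A$. Taking $t$ on a grid of mesh $1/n$, we find that w.o.p., for all $i$ and all admissible $t$,
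$$M_i^A(h,t)=n\,\mathbb Eh(\mathrm{Po}(ckt))+\tilde O(\sqrt n),\qquad M_i^B(h,t)=m\,\mathbb Eh(\mathrm{Bin}(k,t))+\tilde O(\sqrt n).\tag{3.4}$$

**Lemma 3.1.** *W.o.p. the process does not stop prematurely, and it ends at $(x_c,y_c)+\tilde O(n^{-1/2})$. Up to errors $\tilde O(\sqrt n)$, the core has $N_*=Nx_cy_c$ edges, $n\,\mathbb P(\mathrm{Po}(\xi_c)=j)$ locations of each fixed degree $j>\ell$, and $m\,\mathbb P(\mathrm{Bin}(k,x_c)=j)$ items of each degree $j>r$.*

*Proof.* Use (3.4) with $h(j)=j\mathbf 1_{j>\ell}$ and $t=y_i$, and its analogue on side $B$. Up to $\tilde O(\sqrt n)$, the numbers of light half-edges on the two sides are
$$Ny_i(x_i-Q(cky_i))\qquad\text{and}\qquad Nx_i(y_i-R(x_i)).$$
These numbers are nonnegative. Hence $y_i\ge R(x_i)-\tilde O(n^{-1/2})$ and $x_i\ge g_c(x_i)-\tilde O(n^{-1/2})$. Since $g_c'(x_c)<1$, neither coordinate falls more than $\tilde O(n^{-1/2})$ below $(x_c,y_c)$. So there is no premature stop.

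At the end both numbers are zero, so both inequalities are tight up to $\tilde O(n^{-1/2})$. This identifies the endpoint. The degree counts follow from (3.4) with indicator functions. □

### 3.3 Small subgraphs

Consider a bipartite configuration model with $N$ edges, degrees $d_v$, and integer thresholds $t_v\ge1$. Call a subgraph *thick* if each of its nodes $v$ has degree greater than $t_v$ in it. Put
$$\theta_A=\frac1N\sum_{v\in A:\,t_v=1}d_v(d_v-1),$$
and define $\theta_B$ likewise.

**Lemma 3.2.** *Suppose that $\sum_v1.1^{d_v}=O(N)$ and that $\theta_A\theta_B$ is bounded away from 1 from above. There are constants $\zeta>0$ and $\rho<1$ such that the following holds for $1\le s\le\zeta N$ and $j\ge0$.*

*The expected number of thick subgraphs with $s$ edges and at most $s-j$ nodes is $O\big(\rho^s(s/\zeta N)^j\big)$. If $O(\sqrt N)$ given nodes of bounded degree are only required to have positive degree, the expected number of such subgraphs with $s$ edges is $O(\rho^s)$.*

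*Proof.* Obtain $\bar\theta_A$ and $\bar\theta_B$ by adding a small positive constant to $\theta_A$ and $\theta_B$, so that their product is still at most a constant below 1. Put $\omega=\sqrt{\zeta N/s}\ge1$ and $u=\sqrt{s/(\bar\theta_AN)}$. Then $\omega u=O(\sqrt\zeta)$.

Consider the sets of $s$ half-edges on side $A$ that contain $i_v$ half-edges of each node $v$, where $i_v=0$ or $i_v>t_v$. Give such a set the weight $\prod_{i_v>0}\omega^{i_v-2}$. For small $\zeta$, the total weight is at most
$$u^{-s}\prod_{v\in A}\Big(1+u^2\sum_{i>t_v}\binom{d_v}{i}(\omega u)^{i-2}\Big)\le u^{-s}\exp\Big(u^2N\big(\tfrac{\theta_A}2+O(\omega u)\big)\Big)\le\Big(\frac{e\bar\theta_AN}{s}\Big)^{s/2}.$$
The corresponding bound holds on side $B$. Two given sets are matched to each other with probability
$$\binom Ns^{-1}=O(\sqrt s)\Big(\frac{s}{e(1-\zeta)N}\Big)^s.$$
So the expected total weight of the thick subgraphs with $s$ edges is $O(\rho^s)$. A subgraph with at most $s-j$ nodes has weight at least $\omega^{2j}$, which gives the first claim.

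For the second claim take $\omega=1$. The exceptional nodes contribute a factor $(1+u)^{O(\sqrt N)}=e^{O(\sqrt s)}$, which is absorbed by increasing $\rho$. □

*Proof of Proposition 2.4.* (a) By monotonicity we may take $m=\lfloor Kn\rfloor$. Apply Lemma 3.2 to $G_m^*$ with $t_v=b_v$, using (3.1). Since $r\ell\ge2$, we have $\theta_A\theta_B=0$. An obstruction with $s$ edges is thick and has at most $\frac s{\ell+1}+\frac s{r+1}\le\frac56s$ nodes. Summing the bound with $j=s/6$ over $s\ge L$ gives $O(n^{-L/6})$.

(b) Apply Lemma 3.2 to the core of $G_m^*$ with $t_v=\hat b_v$. By Lemma 3.1, w.o.p.
$$\theta_A=\frac{\xi_cQ'(\xi_c)}{x_c}+o(1),\qquad\theta_B=\frac{x_cR'(x_c)}{y_c}+o(1).$$
So $\theta_A\theta_B=g_c'(x_c)+o(1)$, which is bounded away from 1. The quantity in (b) is the excess of $S$ for the capacities $\hat b_v\mathbf 1_{v\notin J}$. Peeling $S$ with these capacities does not decrease it, and leaves a subgraph that is thick outside $J$. By Lemma 3.2, w.o.p. every such subgraph with at most $\varepsilon n$ edges has at most $\ln^2n$ edges.

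(c) If $\hat f(S)>0$, the same peeling with $J=\emptyset$ leaves a thick subgraph with more edges than nodes. Fix a constant $L$. For each $m$, Lemma 3.2 with $j=1$ shows that such a subgraph with more than $L$ edges exists with probability $O(L\rho^L/n)+n^{-\omega(1)}$. The sum over $m$ is $O(L\rho^L)+o(1)$. With probability $1-o(1)$, the graph $G_{\lfloor Kn\rfloor}$ has no subgraph with at most $L$ edges and more edges than nodes. Now let $L\to\infty$. □

### 3.4 Proof of Theorem 2.2

The statement about degrees follows from Lemma 3.1. We first prove the Gaussian approximation for the excess $X_m^*$ of the core of $G_m^*$. Put $h_b(j)=(j-b)_+$, $\bar x=x_c-2\delta$, $\bar y=y_c-2\delta$, and
$$W_i=M_i^A(h_\ell,\bar y)+M_i^B(h_r,\bar x)-N\bar x\bar y .$$
By Lemma 2.1(a),
$$\mathbb EW_0=n\Psi_c(\bar x,\bar y)+O(1)=n\mu(c)+O(n\delta^2).$$

At the final step $i$, w.o.p. both $u=\bar y/y_i$ and $u'=\bar x/x_i$ are $1-O(\delta)$. For $b<d\le \ln n$ we have $\mathbb Eh_b(\mathrm{Bin}(d,u))=du-b+\tilde O(\delta^2)$. Also $N\bar x\bar y=N_iuu'$. Summing over the nodes of the core, we obtain
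$$W_i=N_i\big(1-(1-u)(1-u')\big)-\sum_{v\in \text{core}}b_v+\tilde O(n\delta^2)=X_m^*+\tilde O(n^{0.02}).$$

Form a martingale in two parts. The first is the Doob martingale of $W_0-\mathbb EW_0$ as the balls are thrown. The second consists of the martingale differences in (3.3) and its analogue on side $B$. There are at most $2N$ increments $\Delta_i$, each of absolute value at most 1. W.o.p. their sum is $X_m^*-n\mu(c)+\tilde O(n^{0.02})$.

**Claim 3.3.** *W.o.p. $\sum_i\Delta_i^2=n\tau(c)^2+O(n^{0.51})$.*

*Proof.* By Azuma's inequality, it suffices to add up the conditional variances. Below, $H$ is formed from $h_\ell$, and $\approx$ denotes equality up to $O(n^{0.51})$, w.o.p.

*Throwing the balls.* Each conditional variance is the empirical variance of $n$ numbers in $[0,1]$, one for each location, and each number depends only on the current degree of its location. Moving one ball changes this variance by $O(1/n)$. By bounded differences, these variances add up to $\approx\operatorname{Var}W_0$.

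For $i,j\le\ln n$, the degrees of two distinct locations satisfy
$$\frac{\mathbb P(d_1=i,d_2=j)}{\mathbb P(d_1=i)\mathbb P(d_2=j)}=1-\frac{(i-ck)(j-ck)}N+\tilde O(n^{-2}).$$
For $P\sim\mathrm{Po}(ck)$ we have $\operatorname{Cov}(H(P,\bar y),P)=ck\bar yQ(ck\bar y)$. Therefore
$$\operatorname{Var}W_0\approx n\operatorname{Var}H(P,\bar y)-N(x_cy_c)^2.\tag{3.5}$$

*Peeling.* In an $A$-step the conditional variance is $q_i-p_i^2$, where, with $u=\bar y/y_i$,
$$p_i=\frac1{N_i}\sum_{v\in A}d_v(i)\nabla H(d_v(i),u),\qquad q_i=\frac1{N_i}\sum_{v\in A}d_v(i)\big(\nabla H(d_v(i),u)\big)^2 .$$
Now $d\,\nabla H(d,u)$ is the mean of $j\mathbf 1_{j>\ell}$ for $j\sim\mathrm{Bin}(d,u)$. So (3.4) gives $p_i=N_*/N_i+O(\delta)$. The same formula holds in $B$-steps. Summing over all steps,
$$\sum_ip_i^2\approx\sum_{N_*<j\le N}\frac{N_*^2}{j^2}\approx N_*(1-x_cy_c).\tag{3.6}$$

To sum the $q_i$, consider
$$V_i=\sum_{v\in A}\operatorname{Var}h_\ell(\mathrm{Bin}(d_v(i),u))=M_i^A(h_\ell^2,\bar y)-\sum_{v\in A}H(d_v(i),u)^2.$$
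It is unchanged in $B$-steps. By (3.2), the expected change of the last sum in an $A$-step is
$$\frac1{N_i}\sum_{v\in A} d_v(i)\big[(H-\nabla H)^2-H^2+2H\nabla H\big]+\tilde O(1/n)=q_i+\tilde O(1/n).$$
Thus $V_i$ has drift $-q_i+\tilde O(1/n)$, and its final value is $O(n\delta)$. By Azuma's inequality, the $q_i$ of the $A$-steps add up to
$$\approx V_0\approx n\,\mathbb E\operatorname{Var}\big(h_\ell(\mathrm{Bin}(P,\bar y))\mid P\big).$$
Together with the first term of (3.5), this gives $\approx n\operatorname{Var}h_\ell(\mathrm{Po}(\xi_c))$. In the same way, the $q_i$ of the $B$-steps add up to $\approx m\operatorname{Var}h_r(\mathrm{Bin}(k,x_c))$. The negative terms from (3.5) and (3.6) total $-N_*=-n\xi_cx_c$. □

*Positivity of the variance.* The quantity $\sum_v(d_v(i)-b_v)_+-N_i$ increases by one when the partner is light, and is otherwise unchanged. W.o.p. it moves from $n\psi_c(1)+o(n)$ to $n\psi_c(x_c)+o(n)$. By Lemma 2.1(b), the partner is therefore light in $\Omega(n)$ steps. In each of them the increment equals $p_i\ge x_cy_c-o(1)$. So Claim 3.3 gives $\tau(c)^2>0$.

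*Embedding.* We use the Skorokhod embedding for martingales [13, Theorem A.1]. It provides a Brownian motion $\mathcal B$ and times $t_i\ge0$ such that the martingale is distributed as $(\mathcal B(t_1+\dots+t_i))_i$. Given the past, $t_i$ has the same mean as $\Delta_i^2$, and its $p$-th moment is at most a constant $C_p$ times that of $\Delta_i^2$.

By Burkholder's inequality, $\sum_i(t_i-\Delta_i^2)$ has $L^p$ norm $O(\sqrt n)$ for every fixed $p$. Hence w.o.p. $\sum_i t_i=n\tau(c)^2+O(n^{0.51})$. W.o.p. $\mathcal B$ varies by at most $n^{0.26}$ on the corresponding interval. Thus w.o.p.
$$X_m^*=n\mu(c)+\mathcal B(n\tau(c)^2)+O(n^{0.26}).$$

*Return to $G_m$.* Obtain $G_m$ from $G_m^*$ by resampling the items that chose a location twice. W.o.p. there are $j\le\ln n$ such items. Given this set, the other items form a copy $G^-$ of $G_{m-j}$. The core of $G^-$ is contained in the cores of both $G_m$ and $G_m^*$, and by Lemma 3.1 it misses only $o(n)$ of their edges. Proposition 2.4(b) was proved for both models. Together with (2.1) and (2.2), it shows that w.o.p. the excess of the core of $G^-$ is within $\ln^2n$ of both $X_m$ and $X_m^*$. This completes the proof. □

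## 4 Proof of Theorem 2.3

By compactness we may assume that $m/n$ converges, and from now on $c\in[c^*,K]$ denotes the limit. It suffices to work with $G_m^*$. We condition on a degree sequence of its core $C$ that satisfies (3.1) and Lemma 3.1. For $U\subseteq C$, let $\partial(U)$ be the number of edges between $U$ and $C\setminus U$.

### 4.1 Subgraphs of the core

**Lemma 4.1.** *For every $\varepsilon>0$ there is $\delta>0$ such that w.o.p. every $U\subseteq C$ with $d(U),d(C\setminus U)\ge\varepsilon n$ has $\partial(U)\ge\delta n$.*

*Proof.* Let the core have $N'$ edges, and let $\mathcal H$ be the entropy function. Suppose that $\partial(U)<\delta n$, and that $U$ has $qN'$ half-edges on side $A$ and $q'N'$ on side $B$. Then $|q-q'|=O(\delta)$, and for small $\delta$ both numbers are bounded away from 0 and 1.

Since every location in the core has degree at least $\ell+1$,
$$\prod_{v\in A\cap C}\big(q^{d_v/(\ell+1)}+(1-q)^{d_v/(\ell+1)}\big)\le1.$$
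Expanding the product shows that there are at most $e^{N'\mathcal H(q)/(\ell+1)}$ choices for $U\cap A$. Similarly, there are at most $e^{N'\mathcal H(q')/(r+1)}$ choices for $U\cap B$.

The partners of the half-edges of $U\cap A$ form a uniformly random set of size $qN'$. It must differ from the set of half-edges of $U\cap B$ in fewer than $\delta n$ elements, which has probability at most $\sum_{i<\delta n}\binom{N'}i\big/\binom{N'}{qN'}$. As $\frac1{\ell+1}+\frac1{r+1}\le\frac56$, the union bound is exponentially small when $\delta$ is small. □

The next lemma is proved in Section 4.2.

**Lemma 4.2.** *Consider a sequence of bipartite configuration models with integer capacities of either sign, and let $D$ be the maximum excess. Suppose that $\sum_v(1+d_v+|b_v|)^2=O(n)$. Suppose also that on each side the number of nodes of each type $(d,b)$, divided by $n$, converges. Let the number of edges be $(\kappa+o(1))n$ with $\kappa>0$, and put*
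$$\alpha(y)=\lim\frac1n\sum_{v\in A}\mathbb E(\mathrm{Bin}(d_v,y)-b_v)_+,\qquad \beta(x)=\lim\frac1n\sum_{v\in B}\mathbb E(\mathrm{Bin}(d_v,x)-b_v)_+ .$$
*Then, with $y(x)=\beta'(x)/\kappa$,*
$$\limsup\frac{\mathbb ED}n\le\max_{0\le x\le1}\big\{\alpha(y(x))+\beta(x)-\kappa x\,y(x)\big\}.$$

*Proof of Theorem 2.3.* Fix a small $\eta>0$. Select each edge of $C$ independently with probability $\eta$. Delete every selected edge, and lower by one the capacity of one of its endpoints, chosen by a fair coin. Let $D'$ be the maximum excess of the resulting graph.

This operation changes the excess of a set $U$ only through its boundary edges. Each of them raises the excess by one with probability $\eta/2$. So the variable
$$\Xi=\max_{U\subseteq C}\Big\{f(U)+\frac\eta2\,\partial(U)\Big\}$$
satisfies $\mathbb E\,\Xi\le\mathbb ED'$.

Given the deleted half-edges and the new capacities, the new graph is again a configuration model. Its type frequencies converge in probability. Write $x'=\frac\eta2+(1-\eta)x$ and $y'=\frac\eta2+(1-\eta)y$. By Lemma 3.1, the quantities in Lemma 4.2 are
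$$\alpha(y)=\mathbb E(\mathrm{Po}(\xi_cy')-\ell)_+,\qquad\beta(x)=c\,\mathbb E(\mathrm{Bin}(k,x_cx')-r)_+,\qquad\kappa=(1-\eta)\xi_cx_c .$$
Hence $\mathbb ED'\le(\max_x\Lambda(\eta,x)+o(1))n$, where $y=R(x_cx')/y_c$ and
$$\Lambda(\eta,x)=\Psi_c(x_cx',y_cy')+\xi_cx_c\Big(\frac{\eta(1-\eta)}2(x+y-2xy)+\frac{\eta^2}4\Big).$$

The function $\Lambda$ is smooth, and $\Lambda(0,x)=\psi_c(x_cx)$. Since $c\ge c^*$, Lemma 2.1 shows that $\max_x\Lambda(0,x)=\mu(c)$, and that every maximizer lies in $\{0,1\}$. At these two points $y=x$, so $x+y-2xy=0$, and the gradient of $\Psi_c$ vanishes. Thus $\partial_\eta\Lambda(0,x)=0$ at every maximizer. By compactness,
$$\max_x\Lambda(\eta,x)\le\mu(c)+o(\eta)\qquad\text{as }\eta\to0 .$$

Take $\delta$ from Lemma 4.1, and choose $\eta$ so that the term $o(\eta)$ is at most $\eta\delta/8$. Switching two edges changes $\Xi$ by $O(1)$. So Azuma's inequality gives $\Xi\le(\mu(c)+\eta\delta/4)n$ w.o.p. Then every $U$ with $d(U),d(C\setminus U)\ge\varepsilon n$ satisfies
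$$f(U)\le\Xi-\eta\delta n/2\le(\mu(c)-\eta\delta/4)n .$$
By Section 3.4, w.o.p. $f(C)=\mu(c)n+o(n)$, and the theorem follows. □

### 4.2 Proof of Lemma 4.2

**Reduction.** Suppose that two models differ only in nodes for which $\sum(1+d_v+|b_v|)\le\zeta n$. They can be coupled to differ in $O(\zeta n)$ edges, so both sides of the inequality change by $O(\zeta)$. Isolated nodes contribute equally to both sides. We may therefore assume that the nodes form $t$ copies of a fixed finite *cell*, which has no isolated nodes and has $M$ half-edges on each side.

Let $\alpha$ and $\beta$ now denote the sums over one cell, so that $\kappa=M$, and let $\Lambda$ be the corresponding maximum. We will show that
$$\limsup_{t\to\infty}\mathbb ED/t\le\Lambda+O(1),\tag{4.1}$$
where implicit constants depend only on which types occur. Replacing the cell by many copies of itself multiplies $\Lambda$ and the left side by the same factor. So (4.1) implies the lemma.

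**Pins.** Put $L=M^3$. Add $L$ nodes of degree one and capacity one to side $A$, so that $L$ half-edges on that side stay unmatched. Order these at random, choose $\theta$ uniformly from $\{1,\dots,L\}$, and *pin* the first $\theta$ of them. To pin a half-edge means to lower the capacity of its node by one. Let $\mathcal D_t$ be the expected maximum excess of this model. It differs from $\mathbb ED$ by $O(L)$, so it suffices to bound $\mathcal D_{t+1}-\mathcal D_t$.

**A common subgraph.** Suppose that a cell has $m_i$ nodes of type $(j_i,b_i)$ on side $B$, so that $\sum_ij_im_i=M$. Let $G^-$ have side $A$ of the model with $t$ cells, and $(t+1)m_i-2M$ nodes of each type $i$ on side $B$. Match side $B$ into side $A$ uniformly at random. This leaves $L+F$ half-edges unmatched, where $F=2M\sum_ij_i-M$ is of order $M$. Order them at random. Let $\Pi$ consist of the first $\theta$, and call the last $F$ *free*.

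After pinning $\Pi$, both models arise by attaching new nodes to the free half-edges at random.

- For $t$ cells, attach $2M-m_i$ nodes of each type $i$.
- For $t+1$ cells, add the $A$-nodes of one cell. Join each of their $M$ half-edges to a new $B$-node of its own, which has type $i$ with probability $j_im_i/M$, independently. Add further $B$-nodes until there are $2M$ new ones of each type. Then attach all remaining new half-edges to the free ones.

The second description is correct up to total variation distance $o(1)$ as $t\to\infty$, because the half-edges of a given cell go to distinct $B$-nodes with probability $1-o(1)$.

**Additivity.** For a set $S$ of unmatched half-edges, let $D(S)$ be the maximum excess of $G^-$ after pinning $S$. The excess of $U$ after pinning $S$ is supermodular in the pair $(U,S)$. Hence $D(S)$ is supermodular in $S$, and its increments lie in $\{0,1\}$.

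Let $p_j$ be the expected increment caused by the $(j+1)$-st half-edge in the random order when the first $j$ are pinned. Then $p_j$ is nondecreasing and lies in $[0,1]$. For a free half-edge $h$, put $\chi_h=D(\Pi\cup\{h\})-D(\Pi)$. By exchangeability, the probability that this increment grows when all other free half-edges are also pinned is $\mathbb E(p_{\theta+F-1}-p_\theta)\le F/L$. So with probability at least $1-F^2/L$,
$$D(\Pi\cup S)=D(\Pi)+\sum_{h\in S}\chi_h\qquad\text{for all sets $S$ of free half-edges.}\tag{4.2}$$
The failure of (4.2) contributes only $O(M\cdot F^2/L)=O(1)$ to $\mathcal D_{t+1}-\mathcal D_t$.

**The increment.** Suppose that (4.2) holds, and let $x$ be the fraction of free half-edges with $\chi_h=1$. Including a set of new nodes in $U$ has the effect of pinning the free half-edges attached to it. So the components formed by the new nodes contribute additively to the maximum excess.

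There are $O(M)$ such components, each attached to $O(1)$ free half-edges. In computing their expected contributions, we may therefore treat the $\chi_h$ as independent $\mathrm{Bernoulli}(x)$ variables, at a total cost of $O(M/F)=O(1)$. Put $\gamma_i(j)=\mathbb E(\mathrm{Bin}(j,x)-b_i)_+$.

A single $B$-node of type $i$ contributes $\gamma_i(j_i)$ on average. Now consider a new $A$-node of capacity $b$. Suppose that its neighbours $v$ are attached to $s_v$ half-edges with $\chi_h=1$. This component contributes
$$\max\Big\{\sum_v(s_v-b_v)_+,\ \sum_v(s_v+1-b_v)_+-b\Big\}=\sum_v(s_v-b_v)_++\big(|\{v:s_v\ge b_v\}|-b\big)_+ .$$
Each neighbour satisfies $s_v\ge b_v$ independently with probability
$$y=\sum_i\frac{j_im_i}M\,\mathbb P(\mathrm{Bin}(j_i-1,x)\ge b_i)=\frac{\beta'(x)}M .$$
On average, $j_im_i$ of these neighbours have type $i$. So the expected contributions in the two models differ by
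$$\alpha(y)+\sum_i\big[j_im_i\gamma_i(j_i-1)+(2M-j_im_i)\gamma_i(j_i)-(2M-m_i)\gamma_i(j_i)\big].$$
By the identity (3.2), $j(\gamma_i(j)-\gamma_i(j-1))=x\,\partial_x\gamma_i(j)$. Hence this difference equals
$$\alpha(y)+\beta(x)-x\beta'(x)=\alpha(y)+\beta(x)-Mxy\le\Lambda .$$
Thus $\mathcal D_{t+1}-\mathcal D_t\le\Lambda+O(1)$ for all large $t$, which proves (4.1). □
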